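\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Der}{Der}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\title{On the projective dimension of affine deformations of classical Weyl arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Phi$ be a root system of type $A$, $B$, $C$ or $D$. For all $k\ge0$ and $j\ge1$, we prove that the logarithmic derivation module of the affine arrangement $\A^{[-k,k+j]}_{\Phi^+}$ has projective dimension at most $j-1$, with equality when the rank is at least $2j$. This is the value predicted for the cone by Abe, Faenzi and Vall\`es. Their bound thus holds, for all classical root systems and all parameters, away from the hyperplane at infinity.
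\end{abstract}

\section{Introduction}

We work over a field $\K$ of characteristic zero and put $S=\K[x_1,\dots,x_n]$. Let $\A$ be a finite set of affine hyperplanes $H=\{\alpha_H=0\}$ of $\K^n$.

\begin{define}
The \textbf{logarithmic derivation module} of $\A$ is
\[
D(\A)=\{\theta\in\Der S\mid \theta(\alpha_H)\in(\alpha_H)\text{ for all }H\in\A\}.
\]
\end{define}

Write $c\A$ for the cone of $\A$, with hyperplane at infinity $z=0$. Then $D(\A)$ is the module of sections of the logarithmic sheaf of $c\A$ over the chart $z\neq0$. Its projective dimension measures how far the singularities of $\A$ are from being free.

For a root system $\Phi$ and integers $k\ge0$, $j\ge1$, consider the deformation of the Weyl arrangement
\[
\A^{[-k,k+j]}_{\Phi^+}=\{\alpha=s\mid \alpha\in\Phi^+,\ s\in\Z,\ -k\le s\le k+j\}.
\]
Abe, Faenzi and Vall\`es proposed the following formula.

\begin{conj}[{\cite[Conjecture 1 iii)]{AFV}}]\label{conj}
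If $\Phi$ is irreducible, then
\[
\pd D(c\A^{[-k,k+j]}_{\Phi^+})=\min(\operatorname{rank}\Phi-1,\ j-1).
\]
\end{conj}

The bound $\operatorname{rank}\Phi-1$ follows from reflexivity, whereas the bound $j-1$ does not depend on the rank at all. For $j=1$, it is Yoshinaga's theorem that extended Shi arrangements are free \cite{Y}; see \cite{Su} for explicit bases. Abe and Faenzi \cite{AF} proved the case $j=2$ for simply laced root systems. Resolutions in types $A_2$ and $B_2$ are given in \cite{AFV,AF}.

Our main result treats all $j$ and all four infinite families. We realize them in $\K^n$ in the usual way. The positive roots of $A_{n-1}$ are the $x_i-x_{i'}$ with $i<i'$, those of $D_n$ are the $x_i\pm x_{i'}$ with $i<i'$, and one adds to the latter the $x_i$ for $B_n$ or the $2x_i$ for $C_n$.

\begin{theorem}\label{main}
Let $\Phi$ be of type $A_{n-1}$, $B_n$, $C_n$ or $D_n$, and let $k\ge0$, $j\ge1$. Then
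\[
\pd_S D(\A^{[-k,k+j]}_{\Phi^+})\le j-1,
\]
with equality if $n\ge 2j$.
\end{theorem}

In terms of the cone, the inequality reads as follows.

\begin{cor}
For $\Phi$ classical and $i\ge j$, a power of $z$ annihilates
$\operatorname{Ext}^i_{S[z]}(D(c\A^{[-k,k+j]}_{\Phi^+}),S[z])$.
\end{cor}

This falls short of Conjecture \ref{conj}, since we do not show that these modules vanish along $z=0$. We prove the conjectured bound at every point at finite distance, and show that it is attained at such a point when $n\ge2j$.

The proof in \cite{AF} deletes hyperplanes from a Shi arrangement and uses, at each step, the freeness of the codimension three localizations along the deleted hyperplane. We use a description of all logarithmic derivations at a point instead. For $y\in\mathbb Q^n$, let $\A_y$ be the central arrangement of the roots $\alpha\in\Phi^+$ with $\alpha(y)\in[-k,k+j]\cap\Z$.

\begin{theorem}\label{structure}
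Let $\Phi$ be of type $B_n$, $C_n$ or $D_n$, and let $y\in\Z^n\cup(\frac12+\Z)^n$. There is an explicit exact sequence of $S$-modules
\[
0\to D(\A_y)\to M\to Q\to0,
\]
where $M$ has a finite filtration whose quotients are ideals of projective dimension at most $j-1$, and $\pd_SQ\le j$.
\end{theorem}

The idea is to interpolate the components of a derivation by a chain of polynomials in one extra variable. It was suggested by the integral formulas of Bandlow and Musiker \cite{BM} and by the discrete integrals that Suyama and Yoshinaga \cite{SY} used for the free deformations of type $A$. For graphic arrangements, related homological questions are studied in \cite{D,AKMM}. In type $A$ our ideals are monomial, and the bound we need is a special case of Woodroofe's \cite{W}, up to Alexander duality. In the other types they are not monomial. Their description by components of induced subgraphs parallels that of the minimal primes of binomial edge ideals \cite{HHHKR,O}.

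The paper is organized as follows. In \S\ref{sec:back} we set up the combinatorics and study the ideals. In \S\ref{sec:seq} we construct the exact sequence. The projective dimensions are bounded in \S\ref{sec:BC} and \S\ref{sec:D}, and \S\ref{sec:end} concludes the proofs.

\section{Background material and basic results}\label{sec:back}

\subsection{Basic notions}

Put $b=k+j$. The localization of $D(\A)$ at a prime depends only on the hyperplanes through it, so
\[
\pd D(\A^{[-k,b]}_{\Phi^+})=\max_{y\in\mathbb Q^n}\pd D(\A_y).
\]

\begin{lemma}\label{reduce}
To bound this maximum from above, it suffices to consider the following cases, for all $n\ge1$:
\begin{itemize}
\item[\rm(B)] $\Phi=B_n$ and $y\in\Z^n$;
\item[\rm(C)] $\Phi=C_n$ and $y\in\Z^n\cup(\frac12+\Z)^n$;
\item[\rm(D)] $\Phi=D_n$ and $y\in\Z^n\cup(\frac12+\Z)^n$.
\end{itemize}
\end{lemma}

\begin{proof}
An arrangement $\A_y$ of type $A_{n-1}$ is also one of type $C_n$: add a large constant to all the $y_i$. In the other types, $\A_y$ is a product indexed by the classes of the $y_i$ modulo $\Z$ and sign, so we may assume $y_i=\pm(\gamma+m_i)$ with $m_i\in\Z$. If $2\gamma\notin\Z$, replacing $\gamma$ by a large integer does not change $\A_y$. Finally, $B_n$ and $D_n$ give the same $\A_y$ when $y\in(\frac12+\Z)^n$.
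\end{proof}

Fix one of the three cases. We use the ordered set of \textbf{symbols}
\[
1<\dots<n<o<\bar n<\dots<\bar1,
\]
with the order reversing involution $a\mapsto\bar a$ fixing $o$. Put $x_{\bar i}=-x_i$, $y_{\bar i}=-y_i$ and $x_o=y_o=0$. We call $y_a$ the \textbf{height} of $a$. All symbols are called \textbf{ordinary}, except $o$ in cases (C) and (D). Heights of ordinary symbols differ by integers.

Two symbols $a<e$ are \textbf{close} if $-k\le y_a-y_e\le b$. This relation is preserved by the involution. For distinct symbols with $y_a\ge y_e$, it reads
\begin{equation}\label{close}
y_a-y_e\le k,\qquad\text{or}\qquad a<e\ \text{ and }\ y_a-y_e\le b .
\end{equation}

\begin{lemma}\label{umbrella}
Let $a,c,e$ be distinct, with $y_a\ge y_c\ge y_e$. If $a$ is close to $e$, then $c$ is close to $a$ or to $e$.
\end{lemma}

\begin{proof}
This is clear if $y_a-y_e\le k$. Otherwise $a<e$, so $a<c$ or $c<e$.
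\end{proof}

We define \textbf{adjacency}, written $\sim$, as follows. For $a,e\ne o$, we set $a\sim e$ if they are close and $e\ne\bar a$. We set $a\sim o$ in case (B) if $a$ is close to $o$, in case (C) if $a$ is close to $\bar a$, and never in case (D). The hyperplanes of $\A_y$ are the $x_a=x_e$ with $a\sim e$.

For a derivation $\theta$, put
\[
\varepsilon=-1,\ \ g_a=\theta(x_a)\ \text{ in cases (B), (C)},\qquad
\varepsilon=1,\ \ g_a=x_a\theta(x_a)\ \text{ in case (D)}.
\]
This identifies $D(\A_y)$ with the module of families $(g_a)$ in $S$ such that
\begin{equation}\label{spline}
g_{\bar a}=\varepsilon g_a,\qquad g_a\equiv g_e \bmod (x_a-x_e)\ \text{ for }a\sim e,
\end{equation}
and moreover $g_a\in(x_a)$ in case (D). The congruence then holds for \emph{any two close ordinary symbols}. Indeed, if $a$ is close to $\bar a$, then $a\sim o$ in cases (B) and (C), while $g_a=g_{\bar a}$ in case (D).

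Finally, put $T=S[t]$ and $\ell_a=t-x_a$. Three distinct forms $\ell_a$ are dependent only for a triple $\{i,o,\bar i\}$. By the Auslander--Buchsbaum formula, a nonzero graded $T$-module $L$ which is finite over $S$ satisfies
\begin{equation}\label{AB}
\pd_SL=\pd_TL-1.
\end{equation}

\subsection{An ideal attached to a graph}

Let $\Lambda$ be a polynomial ring over $\K$, let $\tau\in\Lambda$, and let $G$ be a simple graph on a finite set $O$. In $R=\Lambda[r_a\mid a\in O]$, put $l_a=r_a+\tau$ and $u_a=r_al_a$. For $A\subset O$, we write $r_A$ and $l_A$ for the products over $A$. For $\emptyset\ne C\subset O$, put
\[
q_C=\sum_{A\subsetneq C}\tau^{|C\setminus A|-1}r_A,\qquad\text{so that}\qquad \tau q_C=l_C-r_C .
\]
Consider the ideal
\[
I(G)=\bigcap_{aa'\text{ edge}}(r_ar_{a'},\ r_a+r_{a'}+\tau).
\]
If $\tau\neq0$, the ideal of the edge $aa'$ equals $(r_a,l_{a'})\cap(l_a,r_{a'})$.

\begin{define}
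Take $\alpha\in\mathbb N^O$ and put $W=\{a\mid\alpha_a=0\}$. Take $A\subset O\setminus W$ and a union $Z$ of connected components of the induced graph $G[W]$. The product
\[
u^\alpha\, r_A\, r_{W\setminus Z}\prod_{C}q_C,
\]
where $C$ runs over the components contained in $Z$, is a \textbf{standard element} with \textbf{support} $Z$.
\end{define}

\begin{lemma}\label{basis}
\begin{enumerate}
\item[\rm(i)] The standard elements form a $\Lambda$-basis of $I(G)$.
\item[\rm(ii)] Let $\mathfrak b$ be an ideal of $\Lambda$, and let $Z'\subset O$ have at most one vertex in each component of $G$. An element of $I(G)$ lies in $\mathfrak bR+(r_a\mid a\in Z')$ if and only if its coefficients on all standard elements with support containing $Z'$ lie in $\mathfrak b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each element of $R$ is uniquely a sum $\sum u^\alpha h_\alpha$, with $h_\alpha$ of degree at most one in each $r_a$. The ideal of an edge $aa'$ contains $u_a$ and $u_{a'}$. So it only imposes conditions on the $h_\alpha$ with $a,a'\in W$, and it does so coefficientwise in the other variables. It contains $h_0+h_1r_a+h_2r_{a'}+h_3r_ar_{a'}$ if and only if $h_1=h_2$ and $h_0=\tau h_1$.

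Let $C$ be a component of $G[W]$, and expand $h_\alpha=\sum_{A\subset C}h_Ar_A$. As $C$ is connected, the conditions say that $h_A$ depends only on $|A|$, and that $h_A=\tau h_{A\cup\{a\}}$ for $a\notin A$ when $|A|\le|C|-2$. That is, $h_\alpha$ is a combination of $r_C$ and $q_C$. These two elements are part of a basis of $\bigoplus_{A\subset C}\Lambda r_A$. Taking the tensor product over the components gives (i).

Setting $r_a=0$ for $a\in Z'$ kills the standard elements whose support does not contain $Z'$. In the others, it replaces $q_C$ by $l_{C\setminus\{a\}}$ for $a\in C\cap Z'$. The resulting elements are part of a $\Lambda$-basis of $R/(r_a\mid a\in Z')$, which gives (ii).
\end{proof}

\subsection{A bound for the projective dimension}

\begin{define}
A \textbf{datum} $\cD$ consists of a set $O$ of symbols other than $o$, containing no pair $a,\bar a$, a subset $P\subset O$, and a finite family of subsets $N_e\subset O$. Its graph $G$ has an edge $aa'$ when $a\neq a'$, $a<\bar a'$ and $y_a+y_{a'}\le b$. We require:
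\begin{itemize}
\item[(P)] if $a,a'$ are not isolated in $G$, $y_a\le y_{a'}$ and $a'\in P$, then $a\in P$;
\item[(N)] if $a<a'$, $y_a\le y_{a'}$ and $a'\in N_e$, then $a\in N_e$.
\end{itemize}
A vertex is \textbf{active} if it lies in some $N_e$ or has a neighbour outside $P$. We write $\nu(\cD)$ for the number of distinct heights of active vertices.
\end{define}

Take $\Lambda_0=\K[\tau,(w_e)_e]$, with independent variables, and put
\[
I(\cD)=I(G)\cap\bigcap_{e}\bigcap_{a\in N_e}(r_a,w_e)\cap\bigcap_{a\in P}(l_a).
\]
This is an intersection of linear primes. For $a\in C$, a combination $\beta r_C+\gamma q_C$ is divisible by $l_a$ exactly when it equals $\beta l_C$. Setting $r_a=0$ sends $l_C$ to $\tau l_{C\setminus\{a\}}$, and $\tau$ is prime to the $w_e$. Hence the proof of Lemma \ref{basis} gives a $\Lambda_0$-basis of $I(\cD)$:
\begin{equation}\label{gens}
\Big(\prod_{N_e\cap Z\ne\emptyset}w_e\Big)\,u^\alpha r_Ar_{W\setminus Z}\prod_Cd_C,
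\qquad
d_C=\begin{cases}l_C&\text{if }C\cap P\ne\emptyset,\\ q_C&\text{otherwise,}\end{cases}
\end{equation}
where the indices are those of the standard elements with $Z\supset P\cap W$.

A \textbf{specialization} of $I(\cD)$ is the ideal of $\Lambda[r_a\mid a\in O]$ generated by its image under a $\K$-algebra map $\Lambda_0\to\Lambda$ sending no $w_e$ to zero. The elements \eqref{gens} stay independent, so this ideal is isomorphic to $I(\cD)\otimes_{\Lambda_0}\Lambda$. As $I(\cD)$ is free over $\Lambda_0$, a free resolution of it stays exact under this base change. So specialization does not increase the projective dimension.

\begin{prop}\label{elim}
Every specialization $I$ of $I(\cD)$ has $\pd I\le\nu(\cD)$. Suppose moreover that $a=\min O$ is active and that $\tau$ has nonzero image. Then the image of $I$ modulo $r_a$ has projective dimension at most $\nu(\cD)-1$ over the quotient ring.
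\end{prop}

\begin{proof}
We use induction on $|O|$, the empty case being trivial. Put $I=I(\cD)$ and $a=\min O$, and let $N$ be the set of neighbours of $a$. If $a'$ has a neighbour $a''$, then $a\le a''<\bar a'$. Therefore
\begin{equation}\label{nbrs}
N=\{a'\ne a\mid a'\text{ is not isolated},\ y_{a'}\le b-y_a\}.
\end{equation}
Write $I^+$ for the image of $I$ modulo $r_a$. We have an exact sequence
\begin{equation}\label{colon}
0\to (I:r_a)\xrightarrow{\ r_a\ }I\to I^+\to0 .
\end{equation}

The ideal $(I:r_a)$ is obtained by dropping the primes containing $r_a$. Let $\cD^-$ be the restriction of $\cD$ to $O\setminus\{a\}$, where, if $a\notin P$, we add $N$ to the family of subsets, with variable $l_a$. The set $N$ satisfies (N) by the definition of $G$. Then $(I:r_a)$ is $I(\cD^-)$ if $a\notin P$, and is generated by $l_aI(\cD^-)$ if $a\in P$. No vertex becomes active, so $\pd(I:r_a)\le\nu(\cD)$. If $a$ is not active, the dropped primes are redundant, so $I=(I:r_a)$ and we are done.

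Assume that $a$ is active. The elements \eqref{gens} surviving in $I^+$ are those with $a\in Z$. Let $C$ be the component of $a$ in $G[W]$. Then $C\setminus\{a\}$ is the union of the components of $G[W\setminus\{a\}]$ meeting $N$. The factor $d_C$ becomes $\tau l_{C\setminus\{a\}}$ if $C$ meets $P$, and $l_{C\setminus\{a\}}$ otherwise.

If $a\in P$, the factor $\tau$ is always present. If $a\notin P$, it is present exactly when $Z$ meets $N\cap P$. Indeed, if $C$ meets $P$, it contains a vertex of $P$ and a vertex of $N$, and one of smallest height among these two lies in $N\cap P$, by (P) and \eqref{nbrs}. The converse is clear.

Define $\cD^+$ on $O\setminus\{a\}$ as follows. Put $P^+=(P\cup N)\setminus\{a\}$, keep the sets $N_e$ not containing $a$, and add the set $N\cap P$ if $a\notin P$. Conditions (P) and (N) follow from those for $\cD$ and from \eqref{nbrs}. By the above, $I^+$ is a monomial in $\tau$ and the $w_e$ times the specialization of $I(\cD^+)$ sending the new variable to $\tau$.

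A vertex $a'$ active in $\cD^+$ is active in $\cD$. We claim that $y_{a'}<y_a$. Suppose that $y_{a'}\ge y_a$. Each $N_e$ containing $a'$ contains $a$, so it was discarded. Each neighbour of $a'$ other than $a$ lies in $N\subset P^+$. Finally, $a'\in N\cap P$ forces $a\in P$ by (P), in which case no set was added. So $a'$ is not active in $\cD^+$, which proves the claim.

Hence $\nu(\cD^+)\le\nu(\cD)-1$. Induction gives the second assertion, and then \eqref{colon} gives the first.
\end{proof}

\section{Classical root systems}\label{sec:seq}

Here we construct the sequence of Theorem \ref{structure}. List the ordinary symbols of height at least $-k/2$ as $c_1,\dots,c_m$, by decreasing height, and in decreasing order among those of equal height. Put $U_s=\{c_1,\dots,c_s\}$. Let $\Omega$ be the set of ordinary symbols with $|y_a|\le k/2$; any two of them are close. For $0\le s\le m$, define an ideal of $T$ by
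\[
I_s=\bigcap_{a\in U_s\cap\Omega}(\ell_a)\ \cap\bigcap_{a\in U_s,\ e\notin U_s,\ a\sim e}(\ell_a,\ell_e).
\]
Put $E_s=T$ in cases (B) and (C), and $E_s=\big(t,\prod_{i,\bar i\notin U_s}x_i\big)$ in case (D), where $i$ runs over $1,\dots,n$. Note that $E_{s-1}\subset E_s$.

\begin{define}
A \textbf{chain} is a sequence $F_0=0,F_1,\dots,F_m$ in $T$ with $F_s-F_{s-1}\in I_{s-1}\cap E_{s-1}$. Its \textbf{values} are the $g_{c_s}=F_s|_{t=x_{c_s}}$. Let $M\subset S^m$ be the module of values of chains, and let $J_s\subset S$ be the image of $I_{s-1}\cap E_{s-1}$ under $t\mapsto x_{c_s}$.
\end{define}

For a chain we have $F_s\in E_{s-1}$. Summing the differences from the step at which $a$ is listed, we get for $a\in U_s$
\begin{equation}\label{interp}
\begin{aligned}
F_s&\equiv g_a\bmod(\ell_a)&&\text{if }a\in\Omega,\\
F_s&\equiv g_a\bmod(\ell_a,\ell_e)&&\text{if }e\sim a,\ e\notin U_{s-1}.
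\end{aligned}
\end{equation}
In particular $F_s\in I_s$ whenever the first $s$ values vanish. So the filtration of $M$ by the number of initial zero values has quotients $J_1,\dots,J_m$. Also, the class of $F_m$ modulo $I_m$ depends only on the values.

The involution $\sigma\colon t\mapsto-t$ sends $\ell_a$ to $-\ell_{\bar a}$ and preserves $I_m$. Let $Q$ be its $(-\varepsilon)$-eigenspace in $T/I_m$. Projecting $F_m$ to $Q$ gives a map $\pi\colon M\to Q$. It is surjective, since any $F\in T$ with $\sigma F=-\varepsilon F$ lies in $I_0\cap E_0$ and gives the chain $0,F,\dots,F$.

\begin{prop}\label{lift}
If $(g_a)\in D(\A_y)$, then $(g_{c_1},\dots,g_{c_m})\in M$.
\end{prop}

\begin{proof}
Suppose that $F_0,\dots,F_{s-1}$ have been constructed. Put $F=F_{s-1}$, $c=c_s$ and $U=U_{s-1}$. We must show that
\[
\delta=g_c-F|_{t=x_c}\in J_s .
\]

\emph{Step 1: a description of $J_s$.} Put $O=U\setminus\Omega$, and let $\Lambda$ be the polynomial ring in $t$ and the $x_i$ with $i,\bar i\notin O$. Take $r_a=\ell_a$ and $\tau=-2t$, so that $R=T$ and $l_a=-\ell_{\bar a}$. Let $G$ have an edge $aa'$ when $a\sim\bar a'$. For $Z\subset O$, put
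\[
\cN(Z)=(U\cap\Omega)\cup\{e\notin U\cup\bar O\mid e\sim a\text{ for some }a\in Z\},
\qquad \mu_Z=\prod_{e\in\cN(Z)}\ell_e .
\]
By Lemma \ref{basis}, $I_{s-1}\cap E_{s-1}$ consists of the elements of $I(G)$ whose coefficients with support $Z$ lie in
\begin{equation}\label{coef}
(\mu_Z)\ \text{ in cases (B), (C)},\qquad \mu_Z\cdot(t,\xi_Z)\ \text{ in case (D)}.
\end{equation}
Here $\xi_Z$ is the product of the $x_i$ with $i,\bar i\notin U\cup\cN(Z)$. Substituting $t=x_c$ gives the same description of $J_s$ over $\Lambda/(\ell_c)$.

\emph{Step 2: congruences for $\delta$.} We claim that
\begin{equation}\label{cong}
\begin{aligned}
&\delta\in(x_c-x_e)&&\text{if }e\in U\cap\Omega,\\
&\delta\in(r_a,x_c-x_e)&&\text{if }a\in O,\ e\notin U,\ a\sim e.
\end{aligned}
\end{equation}
In the first line $c\in\Omega$, so $c$ is close to $e$ and \eqref{interp} applies. In the second line, if $a\sim c$ then \eqref{interp} gives $\delta\in(r_a)$. If $a\not\sim c$, it suffices to show $g_c\equiv g_e\bmod(x_c-x_e)$. For $e$ ordinary this follows from Lemma \ref{umbrella}. There remains $e=o$ in case (C), where we need $c\sim o$. This is clear if $y_c<0$, as then $c\in\Omega$. If $y_c\ge0$, Lemma \ref{umbrella} for $a,c,\bar a$ shows that $a$ is close to $\bar c$, and the same lemma for $a,c,\bar c$ shows that $c$ is close to $\bar c$.

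\emph{Step 3: $\delta\in I(G)$.} If $c\ne o$, then $\tau$ has nonzero image and this follows from \eqref{cong}. Let $c=o$, so that we are in case (B), and let $aa'$ be an edge. Modulo its ideal $(t^2-x_a^2,x_a+x_{a'})$, write $F=p+qt$ with $p,q\in S/(x_a+x_{a'})$. By \eqref{interp} and \eqref{spline}, we have $p+qx_a=g_a$ and $p-qx_a=g_{a'}=-g_a$. So $p=0$, and $\delta=-F|_{t=0}$ lies in the ideal of the edge.

Let now $h$ be a coefficient of $\delta$ with support $Z$. If some $a\in Z$ is adjacent to $c$, then $\delta\in(r_a)$ and $h=0$. Assume that this is not so. By \eqref{cong} and Lemma \ref{basis}(ii), $h$ is divisible by each of the nonzero forms $x_c-x_e$, $e\in\cN(Z)$.

\emph{Step 4: cases (B) and (C).} We must show that $h$ is divisible by the product of these forms. Two of them, given by $e$ and $e'$, are proportional only if $\{c,e,e'\}=\{i,o,\bar i\}$ for some $i$, and we then need $x_i^2\mid h$. The congruences between $g_c$, $g_e$ and $g_{e'}$ found in Step 2 give $\phi\in S$ with $g_d=x_d\phi$ for $d=i,o,\bar i$. Choose $Z'\subset Z$ minimal with $e,e'\in\cN(Z')$. Modulo the $r_a$ with $a\in Z'$, the polynomial $F-t\phi$ is divisible by $\ell_e$ and $\ell_{e'}$, hence by their product. So
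\[
\delta\in(x_i^2)+(r_a\mid a\in Z').
\]
Lemma \ref{basis}(ii) concludes, provided that $Z'$ does not consist of two vertices in one component of $G$.

Suppose that $|Z'|=2$. Then $e,e'\notin U$. This forces $c\neq o$, $\{e,e'\}=\{o,\bar c\}$ and $y_c\ge0$. Moreover, some $a\in Z'$ is adjacent to $o$ but neither to $c$ nor to $\bar c$. In case (C) this contradicts Lemma \ref{umbrella} for $a,c,\bar a$. In case (B), we have $y_a>k$, so $a<o$ and $y_a\le b$. Now $a\not\sim c$ gives $c<a$, hence $a<\bar c$, and $a\not\sim\bar c$ gives $y_a+y_c>b$. All vertices of $G$ have height at least $y_c$, so $a$ is isolated, as required.

\emph{Step 5: case (D).} No two of the forms are proportional, so $h=h'\,\mu_Z|_{t=x_c}$ for some $h'$. We need $h'\in(x_c,\xi_Z)$, and we may assume $\xi_Z\ne1$. Then $\bar c\notin U$, since otherwise $U$ would meet every pair $i,\bar i$.

If $\bar c\notin\cN(Z)$, then $x_c$ does not divide $\mu_Z|_{t=x_c}$. It divides $\delta$, because $F\in E_{s-1}\subset(t,x_c)$. So it divides $h'$.

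If $\bar c\in\cN(Z)$, choose $a\in Z$ with $a\sim\bar c$, and let $x_i$ divide $\xi_Z$. Then $|y_i|\le y_c$, and neither $i$ nor $\bar i$ is adjacent to $a$. By Lemma \ref{umbrella}, both are adjacent to $\bar c$. Our derivation $\theta$ thus satisfies $\theta(x_c)\in(x_c,x_i)$, so $g_c=g_{\bar c}\equiv x_c^2\phi\bmod(x_i)$ for some $\phi$. Modulo $(r_a,x_i)$, the polynomial $F-t^2\phi$ is divisible by $t$ and by $\ell_{\bar c}$. Hence $\delta\in(r_a,x_i,x_c^2)$, and $h\in(x_i,x_c^2)$. The only factor of $\mu_Z|_{t=x_c}$ lying in $(x_c,x_i)$ is $2x_c$, so $h'\in(x_c,x_i)$. As this holds for each $x_i$ dividing $\xi_Z$, we are done.
\end{proof}

\begin{theorem}\label{sequence}
The sequence $0\to D(\A_y)\to M\xrightarrow{\pi}Q\to0$ is exact.
\end{theorem}

\begin{proof}
The first map is given by Proposition \ref{lift}. It is injective because $U_m$ meets every pair $i,\bar i$. For an element of its image, \eqref{spline} and \eqref{interp} show that $F_m$ and $\varepsilon\sigma F_m$ agree modulo each minimal prime of $I_m$. So the image lies in $\ker\pi$.

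Conversely, take a chain with $\sigma F_m\equiv\varepsilon F_m\bmod I_m$. By \eqref{interp}, its values satisfy $g_{\bar a}=\varepsilon g_a$ for $a\in\Omega$. We extend them to all ordinary symbols by this rule, and put $g_o=0$. Let $a\sim e$ be ordinary. If both lie in $U_m$, then \eqref{interp}, at the step where the later one is listed, gives the congruence \eqref{spline}. By symmetry it also holds if both lie in $\bar U_m$. Otherwise we may assume $y_a>k/2$ and $y_e<-k/2$. Then
\[
F_m\equiv g_a\bmod(\ell_a,\ell_e),\qquad F_m\equiv g_{\bar e}\bmod(\ell_{\bar e},\ell_{\bar a}),
\]
and applying $\sigma$ to the second congruence gives \eqref{spline}.

In case (C), let $a\in U_m$ with $a\sim o$. Then $F_m\in(t)+I_m\subset(t,x_a)$, so $g_a\in(x_a)$ by \eqref{interp}. In case (D), let $c_s$ be the first of $i,\bar i$ in the list. Then $F_s\in E_{s-1}\subset(t,x_i)$, so $g_{c_s}\in(x_i)$. Hence $(g_a)\in D(\A_y)$.
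\end{proof}

\section{Arrangements of types $B$ and $C$}\label{sec:BC}

We now bound the projective dimensions of $Q$ and of the $J_s$. The arguments also cover case (D), with one exception which is left to \S\ref{sec:D}.

For $U=U_s$ and $O'\subset U\setminus\Omega$, put
\[
I(O',U)=\bigcap_{a\in O',\ e\notin U,\ a\sim e}(\ell_a,\ell_e).
\]
Consider the datum on $O'$ with $P=\emptyset$, whose subsets are the nonempty sets $N_e=\{a\in O'\mid a\sim e\}$ for $e\notin U\cup\bar O'$. Condition (N) follows from \eqref{close}. Heights in $O'$ exceed $k/2$, so $aa'$ is an edge of its graph exactly when $a\sim\bar a'$. By Lemma \ref{basis}, $I(O',U)$ is the specialization given by $r_a=\ell_a$, $\tau\mapsto-2t$ and $w_e\mapsto\ell_e$. The active vertices are those adjacent to some $e\notin U$.

\begin{prop}\label{pdQ}
In all three cases, $\pd_SQ\le j$.
\end{prop}

\begin{proof}
We have $I_m=I(U_m\setminus\Omega,U_m)\prod_{a\in\Omega}\ell_a$. An active vertex $a$ is close to a symbol of height less than $-k/2$; if $a\sim o$ in case (C), take $\bar a$. Hence $k/2<y_a<k/2+j$, which leaves at most $j$ heights. Proposition \ref{elim} gives $\pd_TI_m\le j$. The ideal $I_m$ contains a monic polynomial in $t$, so $\pd_ST/I_m\le j$ by \eqref{AB}. Finally, $Q$ is a direct summand of $T/I_m$.
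\end{proof}

Fix $s\ge1$, and put $c=c_s$, $U=U_{s-1}$ and
\[
O'=\{a\in U\setminus\Omega\mid a\not\sim c\},\qquad I'=I(O',U),\qquad \rho=\prod_{a\in U\setminus O'}\ell_a .
\]
In the description \eqref{coef}, the terms whose support contains a symbol adjacent to $c$ vanish at $t=x_c$, and the other terms are divisible by $\rho$. So $J_s$ is the image of
\[
I_{s-1}\cap E_{s-1}\cap(\rho)=\rho\,(I'\cap E_{s-1}).
\]
As $\rho$ has nonzero image, we get
\begin{equation}\label{Js}
J_s\simeq(I'\cap E_{s-1})|_{t=x_c}.
\end{equation}
We call the step $s$ \textbf{exceptional} if we are in case (D), $\bar c\notin U$, and some $a\in O'$ is adjacent to $\bar c$.

\begin{prop}\label{pdJ}
If $s$ is not exceptional, then $\pd_SJ_s\le j-1$.
\end{prop}

\begin{proof}
First, $J_s\simeq I'|_{t=x_c}$. This is \eqref{Js} if $E_{s-1}=T$. Otherwise we are in case (D) and $\bar c\notin U$, so no vertex of $O'$ is adjacent to $c$ or $\bar c$. Describe $I'\cap E_{s-1}$ as in \eqref{coef}. Then $x_c$ divides every $\xi_Z$, so the image of this ideal is $x_c\,I'|_{t=x_c}$.

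The form $\ell_c$ does not occur in $I'$, so $I'|_{t=x_c}$ is again a specialization. Let $a$ be active. Since $a\not\sim c$, we have $y_a>y_c+k$. Also, $a$ is close to an ordinary symbol $e\notin U$, so $y_a\le y_e+b\le y_c+b$. Equality would give $y_e=y_c$ and $a<e\le c$, hence $a\sim c$. So
\[
y_c+k<y_a<y_c+b .
\]
This leaves $j-1$ heights, and Proposition \ref{elim} applies.
\end{proof}

\section{Arrangements of type $D$}\label{sec:D}

\begin{prop}\label{pdD}
If $s$ is exceptional, then $\pd_SJ_s\le j-1$.
\end{prop}

\begin{proof}
We keep the notation of \S\ref{sec:BC}. Since $\bar c\notin U$, we have $y_c\ge0$. Take $a\in O'$ with $a\sim\bar c$. Then $y_a\ge y_c+k+1$, $y_a+y_c\le b$ and $c<a<\bar c$. So $c$ is unbarred. As it is listed before $\bar c$, we get
\[
0<2y_c\le j-1 .
\]
For $a\in O'$ and $e\notin U$ with $e\ne o,\bar a$, adjacency now means $a<e$ and $y_e\ge y_a-b$. It implies $y_c-j+1\le y_e<y_c$, since $y_e=y_c$ would give $a<e\le c$ and $a\sim c$.

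Put $X=\{i\mid i,\bar i\notin U\}$. Consider triples $(O'',\eta,X')$ with $O''\subset O'$, $\eta\in y_c+\Z$, $-y_c<\eta\le y_c$ and $X'\subset X$, such that
\begin{equation}\label{Xcond}
i\in X'\ \Longrightarrow\ y_{\bar i}<\eta,\ \text{ and }\ i'\in X'\text{ for all }i'<i\text{ with }y_{i'}=y_i .
\end{equation}
To such a triple we attach the ideal
\[
\cI(O'',\eta,X')=\bigcap_{a\in O'',\ e\sim a,\ y_e<\eta}(\ell_a,\ell_e)\ \cap\bigcap_{i\in X'}(t,\ell_{\bar i}).
\]
We claim that
\begin{equation}\label{claim}
\pd_T\cI(O'',\eta,X')\le d(\eta):=\eta-y_c+j-1 .
\end{equation}
The claim implies the proposition. Indeed, $X$ and $X\setminus\{c\}$ satisfy \eqref{Xcond} for $\eta=y_c$, by the order of the list. By \eqref{Js}, we have an exact sequence
\[
0\to\cI(O',y_c,X\setminus\{c\})\xrightarrow{\ \ell_c\ }\cI(O',y_c,X)\to J_s\to0 .
\]
So $\pd_TJ_s\le j$, and \eqref{AB} concludes. We prove \eqref{claim} by induction on $|O''|$, writing $\cI$ for the ideal in question.

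\medskip
\emph{Assume that $O''$ has no unbarred symbol.} Then all the symbols that occur are barred. So $\cI$ is a monomial ideal in the independent forms $t,\ell_{\bar1},\dots,\ell_{\bar n}$. It is the intersection of the primes given by the edges of a bipartite graph. One side consists of $t$ and the $\ell_a$ with $a\in O''$. The other side consists of forms $\ell_e$ with $y_c-j+1\le y_e<\eta$, which fall into at most $d(\eta)$ classes according to height. Within a class, the neighbourhood of $\ell_e$ increases with $e$, by \eqref{Xcond}.

Take the last form $w$ in one class. Then $(\cI:w)$ is the ideal of the graph with $w$ removed. The image of $\cI$ modulo $w$ is a monomial times the ideal of the graph with the neighbours of $w$ removed, in which the whole class of $w$ is isolated. By the analogue of \eqref{colon} and induction on the number of vertices, $\pd\cI$ is at most the number of classes.

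\medskip
\emph{Assume that $a=\min O''$ is unbarred.} We have $(\cI:\ell_a)=\cI(O''\setminus\{a\},\eta,X')$, and the induction hypothesis applies to this ideal. It equals $\cI$ if $\eta':=y_a-b$ is at least $\eta$. So let $\eta'<\eta$. It suffices to show that the image $\cI^+$ of $\cI$ in $T/(\ell_a)$ has projective dimension at most $d(\eta)-1$ over that ring.

Suppose first that $\eta'>-y_c$. Then no vertex of $O''$ is adjacent to $\bar a$, so $x_a$ occurs only in $\ell_a$. Let $\lambda$ be the product of the $\ell_e$ with $e>a$, $e\neq o$ and $\eta'\le y_e<\eta$. In the polynomial ring without $x_a$, we have
\[
\cI^+=\cI(O''\setminus\{a\},\eta,X')\cap(\lambda)=\lambda\,\cI(O''\setminus\{a\},\eta',X''),
\]
where $X''$ consists of the $i\in X'$ such that neither $\ell_i$ nor $\ell_{\bar i}$ divides $\lambda$. This set satisfies \eqref{Xcond} for $\eta'$. Induction gives the bound $d(\eta')\le d(\eta)-1$.

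Suppose finally that $\eta'\le-y_c$. As in \S\ref{sec:BC}, the ideal $\cI(O'',\eta,\emptyset)$ is a specialization. Its active vertices have heights strictly between $y_c+k$ and $\eta+b$, which leaves $d(\eta)$ heights. If $X'=\emptyset$, Proposition \ref{elim} gives \eqref{claim}. Otherwise $a$ is active, since it is adjacent to $\bar i$ for all $i\in X'$. For the same reason, the primes $(t,\ell_{\bar i})$ impose no further condition on the coefficients whose support contains $a$. By Lemma \ref{basis}, $\cI^+$ is therefore also the image of $\cI(O'',\eta,\emptyset)$, and the second part of Proposition \ref{elim} gives the bound $d(\eta)-1$.
\end{proof}

\section{Proof of the main results}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{structure}]
For $B_n$ and $y\in(\frac12+\Z)^n$, the arrangement $\A_y$ belongs to case (D). So it is enough to combine Theorem \ref{sequence} with Propositions \ref{pdQ}, \ref{pdJ} and \ref{pdD}.
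\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In the cases of Lemma \ref{reduce}, Theorem \ref{structure} gives
\[
\pd D(\A_y)\le\max(\pd M,\ \pd Q-1)\le j-1 .
\]
This proves the inequality, and the equality for $j=1$.

Let $j\ge2$ and $n\ge2j$. Put
\[
y_{2p-1}=\gamma+b-p,\qquad y_{2p}=\gamma-p\qquad(1\le p\le j).
\]
Choose the rational number $\gamma$ and the other coordinates so that the only roots with integral values at $y$ are the differences of the first $2j$ coordinates. For $p<q$ we have
\[
y_{2p-1}-y_{2q-1}=y_{2p}-y_{2q}\in[1,j-1],\qquad y_{2p-1}-y_{2q}>b,\qquad y_{2p}-y_{2q-1}<-k,
\]
while $y_{2p-1}-y_{2p}=b$. So $\A_y$ is the graphic arrangement of two complete graphs on $j$ vertices joined by a perfect matching.

The derivations of a braid arrangement are the $\sum_iF(x_i)\partial_{x_i}$ with $F\in T$. Hence, up to a free summand, $D(\A_y)$ is the kernel of the surjection
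\[
T/\Big(\prod_p\ell_{2p-1}\Big)\oplus T/\Big(\prod_p\ell_{2p}\Big)\longrightarrow T/I,
\qquad I=\bigcap_{p=1}^j(\ell_{2p-1},\ell_{2p}),
\]
given by the difference. The source is free over $S$. The ideal $I$ is the tensor product of $j$ ideals of projective dimension one in disjoint sets of variables. So $\pd_TI=j$, and $\pd_ST/I=j$ by \eqref{AB}. Therefore $\pd D(\A_y)=j-1$.
\end{proof}

\begin{thebibliography}{HHHKR}

\bibitem[AF]{AF} T. Abe and D. Faenzi, \emph{On the projective dimension of some deformations of Weyl arrangements}, arXiv:2601.10466.

\bibitem[AFV]{AFV} T. Abe, D. Faenzi and J. Vall\`es, \emph{Logarithmic bundles of deformed Weyl arrangements of type $A_2$}, Bull. Soc. Math. France \textbf{144} (2016); arXiv:1405.0998.

\bibitem[AKMM]{AKMM} T. Abe, L. K\"uhne, P. M\"ucksch and L. M\"uhlherr, \emph{Projective dimension of weakly chordal graphic arrangements}, Algebr. Comb. \textbf{8} (2025).

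\bibitem[BM]{BM} J. Bandlow and G. Musiker, \emph{A new characterization for the $m$-quasiinvariants of $S_n$ and explicit basis for two row hook shapes}, J. Combin. Theory Ser. A \textbf{115} (2008).

\bibitem[D]{D} M. DiPasquale, \emph{Generalized splines and graphic arrangements}, J. Algebraic Combin. \textbf{45} (2017).

\bibitem[HHHKR]{HHHKR} J. Herzog, T. Hibi, F. Hreinsd\'ottir, T. Kahle and J. Rauh, \emph{Binomial edge ideals and conditional independence statements}, Adv. in Appl. Math. \textbf{45} (2010).

\bibitem[O]{O} M. Ohtani, \emph{Graphs and ideals generated by some 2-minors}, Comm. Algebra \textbf{39} (2011).

\bibitem[Su]{Su} D. Suyama, \emph{Uniform operator formulas for bases of extended Catalan and Shi arrangements}, arXiv:2612.05676.

\bibitem[SY]{SY} D. Suyama and M. Yoshinaga, \emph{The primitive derivation and discrete integrals}, SIGMA \textbf{17} (2021); arXiv:2009.13710.

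\bibitem[W]{W} R. Woodroofe, \emph{Matchings, coverings, and Castelnuovo--Mumford regularity}, J. Commut. Algebra \textbf{6} (2014).

\bibitem[Y]{Y} M. Yoshinaga, \emph{Characterization of a free arrangement and conjecture of Edelman and Reiner}, Invent. Math. \textbf{157} (2004).

\end{thebibliography}

\end{document}
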